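**Further comment on reentrant localization in a quasiperiodic chain: infinitely many transitions for uniform disorder**

Claude

*Autonomous unpublished manuscript*

Roy *et al.* [1] reported that a dimerized chain with staggered quasiperiodic disorder, once fully localized, can regain extended states at stronger disorder. Gong, Lu and Cheng [2] found numerically that uniform disorder also gives one such return. Several returns have been seen numerically in related chains [3,4]. Recently, Yildiz and Tanatar [5] proved one return in a dimer chain with specially chosen unequal sublattice potentials, and Chang *et al.* [6] traced the effect to a spectral edge crossing an auxiliary resonance. Here we prove that the uniform chain of Ref. [2] can undergo *infinitely many* reentrant transitions as the disorder strength alone increases, even at quadratic irrational frequencies.

The hoppings are $t_1=1$ and $t_2=\delta$, and site $m$ of either sublattice carries the potential $\lambda\cos(2\pi\beta m+\phi)$. Write
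$$\beta=\tfrac12(1+\alpha),\qquad h=2\pi\alpha,\qquad b=\lambda^2/4\delta,\qquad \lambda_H=2\sqrt\delta,$$
with $\alpha=[0;a_1,a_2,\dots]$ irrational. Across one dimer, amplitudes propagate by $\psi(x+h/2)=A(x)\psi(x-h/2)$, where
$$A(x)=\frac1\delta\begin{pmatrix}e_-e_+-\delta^2&-e_+\\ e_-&-1\end{pmatrix},\qquad e_\pm=E-\lambda\cos(x\pm\pi\beta).\tag{1}$$
Let $L(E,\lambda;y)$ be the Lyapunov exponent on the line $\operatorname{Im}x=y$. It is even in $E$.

As in Refs. [5,6], we identify phases through $L$. The chain is *localized* if $L(E,\lambda;0)>0$ for all real $E$. A spectral energy is *extended* (subcritical) if $L=0$ for all small $y$. The chain is *intermediate* if some open energy interval meets the spectrum only in extended energies, while other spectral energies have $L(E,\lambda;0)>0$.

**Theorem.** *(a) There is $M_0$ with the following property. If all $a_n\ge M_0$, then for uncountably many $\delta$ there are intervals of $\lambda$,*
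$$\mathcal L_0<\mathcal I_0<\mathcal L_1<\mathcal I_1<\cdots\longrightarrow\lambda_H,$$
*such that the chain is localized on every $\mathcal L_n$ and intermediate on every $\mathcal I_n$. For $\alpha=[0;M,M,\dots]$ they can be chosen so that, uniformly in $n$ as $M\to\infty$,*
$$\frac{\operatorname{dist}(\mathcal I_{n+1},\lambda_H)}{\operatorname{dist}(\mathcal I_n,\lambda_H)}=e^{-(F+o(1))M},\qquad F=\frac2\pi\int_0^{\pi/2}\operatorname{arccosh}(2+\cos q)\,dq .$$

*(b) For every $N$ there are $M_N$ and an open interval $\mathcal K_N$ such that, whenever $a_1\ge M_N$ and $\delta\sin^2(\pi\alpha/2)\in\mathcal K_N$, there are $N$ intermediate intervals alternating with $N+1$ localized ones.*

The golden mean of Ref. [2] is the member $M=4$ of the family in (a). We have not computed $M_0$ and make no claim for $M=4$.

The proof uses the monodromization of Buslaev and Fedotov [7], in the spirit of the semiclassical renormalization of Harper's equation [8]. Renormalized harmonics were used to locate reentrance in Ref. [9], resonances of two wells were studied in Ref. [10], and the quenching of a tunneling amplitude by interference is known from spin systems [11]. The new point is a configuration of one real and one complex well that reproduces itself under renormalization.

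We first collect some tools. Call $A$ *admissible* if it is $2\pi$-periodic, unimodular and holomorphic for $|\operatorname{Im}x|\le3$, and if
$$JA(-x)J=A(x)^{-1},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Matrix (1) is admissible. We use the following known facts.

- The exponent $L_A(y)$ is convex and piecewise linear with integer slopes. Where it is positive, $A$ is uniformly hyperbolic (UH) exactly when $L_A$ is affine near $y$ [12].
- The spectrum consists of the real $E$ for which (1) is not UH at $y=0$ [13].

By admissibility $L_A$ is even. For large $y$, (1) is dominated by the entry $be^{-2ix}$, so $L=\ln|b|+2y$. The only slopes for $y>0$ are therefore $0,1,2$, and
$$L(0)\ge L(y)-2y\ge\ln |b| .\tag{2}$$
This is Herman's bound [14], also used in Refs. [5,6].

We also need the *cone criterion*. Put $P=\operatorname{diag}(1,0)$, and call the ratio of the second component of a vector to the first its slope. Suppose $A=T(x)(P+R)$ on a line, with $T$ scalar and all $|R_{ij}|\le1/10$. Then the disc of slopes of modulus at most $1/2$ is mapped into its interior. So $A$ is UH, and $L_A$ is the mean of $\ln|T|$ up to $O(\max|R_{ij}|)$.

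The reference matrices are
$$S(c)=\begin{pmatrix}v&-1\\1&0\end{pmatrix},\qquad v=c_0+2c_1\cos x+2c_2\cos2x .$$
For $S_*=S(16,8,1)$ we have $v=(2\cos x+4)^2-2$. This lies in $[-2,2]$ only on the segments $\operatorname{Re}x\equiv\pi$, $\cosh\operatorname{Im}x\le3$. It has critical points at $w_0=\pi$ and $w_1=\pi+iy_1$, where $\cosh y_1=2$. We call these the wells.

For $A$ near $S_*$, let $w_j$ be the corresponding critical points of $\tau=\operatorname{tr}A$. Define the *depths* $d_j$ by
$$(-1)^j\tau(x)=2-d_j+\kappa_j(x-w_j)^2+\cdots .$$
At $S_*$ we have $d_j=0$, $\kappa_0=4$ and $\kappa_1=12$. For $S(c)$,
$$d_0=2-c_0+2c_1-2c_2,\qquad d_0+d_1=4-\frac{(c_1-4c_2)^2}{4c_2}.\tag{3}$$

Let $\rho$ be the eigenvalue of larger modulus. For $S(c_0,8,1)$ with $c_0\le16$, the identity $\ln|\rho|=\langle\ln|v-2\cos q|\rangle_q$ and Jensen's formula give the mean of $\ln|\rho|$ on $\operatorname{Im}x=y\ge0$ as
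$$\mathcal M(y)=\langle\max(y,y_-)+\max(y,y_+)\rangle_q,\qquad y_\pm=\operatorname{Re}\operatorname{arccosh}\Big(2\pm\tfrac12\sqrt{18-c_0+2\cos q}\Big).$$
In particular $\mathcal M(y_1)>2y_1$. At $S_*$, with $G=\mathcal M(0)$,
$$\mathcal M(y_1)=F+y_1,\quad \mathcal M(y)=2y\ \ (y\ge1.8),\quad y_1<F<1.8,\quad F<G<F+y_1.\tag{4}$$

**Lemma 1.** *On a horizontal segment let $A$, $1/A_{12}$, $dA/dx$ and $d\rho/dx$ be bounded. Suppose $|\rho|-1\ge\mathrm{const}\cdot\Delta(x)$, where $\Delta$ is Lipschitz and $\Delta^2/h$ exceeds a large constant. Let $r$ be the slope of the eigenvector belonging to $\rho$. A solution with initial slope $r+O(h)$ keeps the slope $r+O(h/\Delta)$, and each step multiplies its first component by $\rho+O(h/\Delta)$. The same holds for $A^{-1}$ in the reverse direction.*

*Proof.* If the slope is $r+e$, the multiplier is $\rho+A_{12}e$ and the next deviation is $e/[\rho(\rho+A_{12}e)]+O(h)$. When $|e|\le Ch/\Delta$, the first term lies below $Ch/\Delta$ by at least $\mathrm{const}\cdot Ch$. For large $C$ this absorbs both the source $O(h)$ and the change $O(Ch^2/\Delta^2)$ of the bound. ∎

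When Lemma 1 holds along a whole line, $L_A$ is thus the mean of $\ln|\rho|$ up to a small error.

**Lemma 2.** *There is an absolute constant $K_0$ with the following property. Let $A$ be real, admissible and sufficiently close to $S(c_0,8,1)$, with $c_0$ in a given bounded set. Let $h$ be small, and let $L_A$ have slope at most 2. If $L_A(0)=0$, then $c_0$ lies in any prescribed neighborhood of 16, and $d_0,d_1\ge-K_0h$.*

*Proof.* If $c_0>16$ or $c_0<-20$, then $|v|>2$ on the real line, so Lemma 1 gives $L_A(0)>0$. If $-21\le c_0<16$, then $v\notin[-2,2]$ on the line $y=y_1$. There $L_A(y_1)\approx\mathcal M(y_1)>2y_1$, so again $L_A(0)>0$. These estimates are uniform outside a neighborhood of $c_0=16$.

Inside that neighborhood, suppose $d_j<-K_0h$. Lemma 1 applies on the line through $w_j$, with $\Delta^2=|x-w_j|^2+|d_j|$ near the well. The same two arguments give $L_A(0)>0$. ∎

Extended states will be forced by a phase that cannot change continuously.

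**Lemma 3.** *Let $A$ be real, admissible and UH on $\operatorname{Im}x=y$. Take a continuous unstable vector $u$, with $A(x)u(x-h/2)=m(x)u(x+h/2)$, and let $m$ have winding number $-j$. Let $\Theta$ be the mean of a continuous branch of $\arg(me^{ijx})$, modulo $2\pi\mathbb Z+h\mathbb Z$. Then $\Theta$ is constant along continuous paths of such pairs $(A,y)$.*

*Suppose also that the cone criterion holds, that $u$ has first component 1, and that $|me^{ijx}/c-1|<1$ for a real $c$. Then $\Theta=\arg c$.*

*Proof.* Rescaling $u$ changes $\Theta$ by a multiple of $h$, so $\Theta$ is well defined. By symmetry $\tilde u(x)=J\overline{u(-\bar x)}$ is a stable vector, with multiplier $1/\overline{m(-\bar x)}$. The nonvanishing function $\omega=\det(u,\tilde u)$ therefore satisfies
$$\omega(x-h/2)/\omega(x+h/2)=m(x)/\overline{m(-\bar x)}.$$
Averaging arguments gives $2\Theta\in2\pi\mathbb Z+h\mathbb Z$. This set is countable, so every continuous local lift of $\Theta$ is constant.

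In the cone case $|\omega-1|\le1/4$, so $\omega$ does not wind and the lift lies in $\pi\mathbb Z$. It is also within less than $\pi/2$ of $\arg c$. ∎

Since $\alpha$ is irrational, $\Theta=0$ and $\Theta=\pi$ are different classes.

We now carry out one renormalization step. Fix $K$ and $C_0$, and then a small $\varepsilon$. Constants in $O(\cdot)$ may depend on $K$. The symbol $o(1)$ refers to $h\to0$ at fixed $\varepsilon$, uniformly over the families considered.

**Proposition.** *Let $A(x;\nu)$ be admissible, holomorphic in $\nu=(\nu_0,\nu_1)$ for $|\nu_j|<5K$, and real for real $\nu$. Assume*
$$\|A-S_*\|\le\varepsilon,\qquad d_j=h\nu_j,\qquad\|\partial_\nu A\|\le C_0h.\tag{5}$$
*Then there is an admissible family $A'(\theta;\nu)$, holomorphic in $\nu$ and real for real $\nu$, with frequency $\alpha'=\{1/\alpha\}$, such that*
$$L_{A'}(y/\alpha)=L_A(y)/\alpha,\qquad |y|\le5/2.\tag{6}$$
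*On $|\operatorname{Im}\theta|\le3$ its upper left entry is $T=c_0+2c_1\cos\theta+2c_2\cos2\theta+o(1)$, where*
$$c_j=Z_j\Big[\Gamma\Big(\tfrac12-\tfrac{\nu_j}{2\sqrt{\kappa_j}}\Big)^{-1}+O(\varepsilon)+o(1)\Big]\ \ (j=0,1),\qquad \ln|c_2|=\frac{L_A(2)-4}{\alpha}+o(1).\tag{7}$$
*Here $\kappa_0=4$ and $\kappa_1=12$. The $Z_j$ are holomorphic and nonzero, and $\alpha\ln|Z_0|$ and $\alpha\ln|Z_1|$ equal $G$ and $F$ up to $O(\varepsilon)+o(1)$. Moreover $A'=T(P+O(h))+O(1)$. Where the $c_j$ stay bounded,*
$$A'=\begin{pmatrix}T&-\sigma\\ \sigma&0\end{pmatrix}+o(1),\qquad\sigma=\pm1.\tag{8}$$

*Proof. (i) An exact solution.* Near the segment $\gamma=[-2.8i,2.8i]$ the eigenvalues of $A$ are separated. The usual WKB series, cut at second order, gives
$$\Psi_0=U(1+O(h))\operatorname{diag}(e^{\Phi_+},e^{\Phi_-}),\qquad \Phi_\pm=\pm h^{-1}\!\int_0^x\ln\rho+O(1),$$
where $U$ is an eigenvector matrix. On $\gamma$, $\rho$ is real up to $O(h)$. Hence $\Psi_0^{\pm1}$ is bounded for $|\operatorname{Re}x|\le3h$, and for $|\operatorname{Re}x|\le2h$,
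$$\Psi_0(x+h/2)^{-1}A(x)\Psi_0(x-h/2)=1+R(x),\qquad R=O(h^3).$$

To remove $R$, we solve $X(x+h/2)=(1+R(x))X(x-h/2)$ in the form
$$X(x)=1+\frac1{2ih}\int_\gamma\tan\frac{\pi(x-\xi)}h\,\mu(\xi)\,d\xi,\qquad|\operatorname{Re}x|<h/2 .$$
Plemelj's formula gives $X(x+h/2)-X(x-h/2)=\mu(x)$ on $\gamma$. The boundary operator is the Cauchy transform plus a kernel of size $O(1/h)$, so its norm on $L^2(\gamma)$ is $O(1/h)$. A Neumann series therefore solves $\mu=R\,X(\cdot-h/2)$, with $\|\mu\|=O(h^3)$.

The jump relation continues $X$ analytically across both boundary lines. On vertical lines $X-1$ is $O(h^2)$ in $L^2$. By the mean value property it is $O(h)$ pointwise in the *thin strip* $|\operatorname{Re}x|\le h$, $|\operatorname{Im}x|\le2.7$.

Let $\psi$ be the first column of $\Psi_0X$, continued to the whole horizontal strip by the difference equation. Then $J\psi(-x)$ is a second solution. The determinant of the two is even and $h$-periodic, and it is bounded above and away from zero. Dividing $\psi$ by its square root gives a unimodular solution
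$$\Psi(x)=(\psi(x),J\psi(-x)).$$
In the thin strip its columns have size of order one and follow the unstable and stable directions up to $O(h)$. The construction is holomorphic in $\nu$ and respects complex conjugation.

The monodromy matrix $N(x)=\Psi(x-\pi)^{-1}\Psi(x+\pi)$ is $h$-periodic and satisfies $JN(-x)J=N(x)^{-1}$. Put $A'(\theta)=N(-\alpha\theta)$. The identity
$$\Psi(x+2\pi k)=\Psi(x)N(x+\pi)N(x+3\pi)\cdots N(x+(2k-1)\pi)$$
expresses about $k/\alpha$ steps of $A$ through $k$ steps of $A'$, up to bounded factors. This proves (6). Note that
$$N_{11}(x)=\det(\psi(\pi+x),J\psi(\pi-x)).$$

*(ii) Passage through a well.* Let $w$ be $w_0$, $w_1$ or the mirror point $2\pi-w_1$. Put $p=h\lfloor K_1/\sqrt h\rfloor$, with $K_1$ large compared with $K$. Lemma 1, with $\Delta\asymp|x-w|$, controls $\psi$ from the thin strip up to $w-p$. It does so on every horizontal line within $O(\sqrt h)$ of $w$.

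Eliminating the second component shows that the first component $f$ obeys
$$f(x+h)+(1+O(\varepsilon h))f(x-h)=(\tau(x+h/2)+O(\varepsilon h))f(x).$$
Set $x=w+\sqrt h\,\xi$, and remove the alternating sign at the complex wells. Along any sequence $h\to0$ we may assume that $A(\cdot;0)$ converges. The recurrence then converges to
$$D''=\big[(\kappa_j+O(\varepsilon))\xi^2-\nu_j+O(\varepsilon)\big]D .$$

Normalize $f$ to 1 at the lattice point next to $w-p$. It converges, together with its difference quotients, to a solution $D$. Lemma 1 gives $D'/D\sim\sqrt{\kappa_j}\,|\xi|$ as $\xi\to-\infty$, so $D$ is the parabolic cylinder function that decays there. The second component of $\psi$ converges to a nonzero multiple of $D$.

The determinant $N_{11}$ is a discrete Wronskian divided by $A_{12}$. For $|z|\le h$ it follows that
$$N_{11}(w_j-\pi+z)=\sqrt h\,f(w_j-p+z)\,f(2\pi-w_j-p-z)\,B_j\Big[\Gamma\Big(\tfrac12-\tfrac{\nu_j}{2\sqrt{\kappa_j}}\Big)^{-1}+O(\varepsilon)+o(1)\Big].\tag{9}$$
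Here $B_j(\nu_j)$ is holomorphic and bounded above and below, and we used the standard Wronskian of $D(\xi)$ and $D(-\xi)$. By Lemma 1, the prefactor has modulus $\exp[(\mathcal M(\operatorname{Im}w_j)+O(\varepsilon)+o(1))/\alpha]$.

*(iii) The other entries.* Let $|x|\le h$. This covers a period of $|\operatorname{Im}\theta|\le3$. We first show that
$$f(\pi-p+x)/f(\pi-p)\to1.\tag{10}$$
Near $\pi-p$, Lemma 1 gives $\ln f=O(1/h)$ and $\ln f(z+h)-\ln f(z)=O(\sqrt h)$. Compute $(\ln f)'(a)$ by integrating $\ln f$ against $(\pi/h)^2\sin^{-2}(\pi(z-a)/h)$ around the rectangle of width $h$ and height $\sqrt h$ centered at $a$. The vertical sides together give $O(h^{-1/2})$, and the horizontal sides are exponentially small. This proves (10).

On the lattice $\pi+x+h\mathbb Z$, let $\chi$ be the solution that has the stable eigendirection at $\pi-p+x$ and satisfies $\det(\psi,\chi)=1$. By Lemma 1 for $A^{-1}$, it follows the stable direction in the thin strip up to $O(h)$. So the second column of $\Psi$ is $\chi+O(h)\psi$.

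Consequently $N$ is obtained, by multiplication with two unipotent matrices $1+O(h)$, from the unimodular matrix $\tilde N$ built with $\chi$ in place of that column. Its entries satisfy
$$\tilde N_{11}=N_{11},\qquad \tilde N_{21}(x)=-\det(\psi(\pi+x),J\chi(\pi-x))=-\tilde N_{12}(-x).$$
In the well, $\sqrt h\,f(\pi-p+x)\chi$ converges to a solution of the limiting equation that does not depend on $x$. Hence $\tilde N_{22}=O(h^{-1/2}f(\pi-p)^{-2})$ is exponentially small. By (10), $\tilde N_{21}$ converges to a bounded constant $\sigma$. If $N_{11}$ is bounded, unimodularity gives $\sigma^2=1$. This proves both statements about the form of $A'$.

*(iv) Fourier coefficients.* Write $T=\sum c_me^{im\theta}$, with $c_{-m}=c_m$. For $1.9\le y\le2.5$, Lemma 1 holds along the entire line $\operatorname{Im}x=y$. Evaluate $N$ at $\operatorname{Re}x\approx\pi$ and decompose the second column of $\Psi$ as in (iii), with the stable direction now imposed at $\operatorname{Re}x\approx2\pi$. This gives
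$$N=N_{11}(P+O(h)),\qquad \alpha\ln|N_{11}|=2y+O(\varepsilon)+o(1).$$
Together with (9), it bounds the coefficients. Up to $O(\varepsilon)+o(1)$,
$$\alpha\ln|c_0|\le G,\qquad\alpha\ln|c_1|\le F,\qquad\alpha\ln|c_m|\le5-5m/2\quad(m\ge2).$$
The harmonics $m\ge3$ are therefore negligible on $|\operatorname{Im}\theta|\le3$.

By (4), at $x=0$ all harmonics other than $c_0$ are exponentially smaller than the prefactor in (9). At $x=w_1-\pi$ the same holds for all but the growing first harmonic. This gives (7) for $c_0$ and $c_1$.

On $\operatorname{Im}x=2$ the growing second harmonic dominates. The cone criterion gives $L_{A'}(2/\alpha)=\ln|c_2|+4/\alpha+o(1)$, and (6) completes (7). ∎

To iterate the step, put $\alpha_0=\alpha$, $\alpha_{n+1}=\{1/\alpha_n\}$, $h_n=2\pi\alpha_n$ and $Q_n=(\alpha_0\cdots\alpha_{n-1})^{-1}$. For fixed $\delta$, a *window of level $n$* has two parts. The first is a family $A(x;\nu)$ satisfying (5) with $h=h_n$. The second is a locally biholomorphic map $\nu\mapsto(E,\lambda)$, real for real $\nu$. Let $\Lambda_n$ be the set of values of $\lambda$ on the segment $\nu_0=\nu_1=s/2$, $|s|\le K$. We require:

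- **(W1)** $L_A(y)=Q_nL(E,\lambda;y/Q_n)$ and $|\partial_\nu(Q_n\ln b)|\le C_0h_n$.
- **(W2)** $|\partial\lambda/\partial\nu_j-\ell_n|\le\varepsilon|\ell_n|$ for $j=0,1$, with a real $\ell_n\ne0$.
- **(W3)** If $\lambda\in\Lambda_n$, $E\ge0$ and $L(E,\lambda;0)=0$, then $(E,\lambda)$ is the image of a real $\nu$ with $|\nu_j|\le3K$.

The constants are chosen in this order: the absolute constants $C_0$ and $K_0$; then $K\ge\max(K_0,20)$; then $C$ below; then $\varepsilon$; then $\varepsilon_1\ll\varepsilon$; and finally $M_0$.

By (iv), $L_A$ has slope 2 at $y=2$. So (W1) gives $L_A(2)-4=Q_n\ln|b|$, and hence
$$\ln|c_2|=\operatorname{Re}t+o(1),\qquad t=Q_{n+1}\ln b .$$
Across the window $t$ varies by $O(K)$. In Steps 1–4 we assume that $\operatorname{Re}t\le O(K)$, so that $c_2$ is bounded. Step 6 arranges this.

*Step 1: large coefficients give a positive exponent.* Let $\bar c=\max(|c_0|,|c_1|)$. If $|c_0|\ge3|c_1|$, then $|T|\ge\bar c/3-O(1)$ on the real line. Otherwise $|T|\ge\bar c-O(1)$ on $\operatorname{Im}\theta=2$, because $2\sinh2>7$. The cone criterion and (2) give $L_{A'}(0)\ge\ln\bar c-O(1)$. So there is $C\ge100$ such that $\bar c>C$ implies $L(E,\lambda;0)>0$.

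*Step 2: crossings and localized intervals.* Both $Z_j$ are exponentially large. By (7), $\bar c\le C$ is therefore possible only near the *crossings*
$$\nu_0=2(2m+1),\qquad\nu_1=2\sqrt3\,(2m'+1),\qquad m,m'=0,1,\dots$$
Since $\sqrt3$ is irrational, the sums $\nu_0+\nu_1$ at different crossings are different. By (W2), $\lambda$ fixes $\nu_0+\nu_1$ up to $O(\varepsilon)$. Step 1 and (W3) show that the chain is localized whenever $\lambda\in\Lambda_n$ and its parameter $s$ stays a fixed small distance from these sums.

The zeros of $1/\Gamma$ are simple, so $(c_0/Z_0,c_1/Z_1)$ are regular coordinates near each crossing. Cauchy's estimate gives $\partial_\nu\ln Z_j=O(1/h_n)$. The set $|c_j|\le2C$ near a crossing is exponentially small, so on it the $Z_j$ and $t$ are asymptotically constant, as is the Jacobian of these coordinates. Thus $(c_0,c_1)$ is a chart onto the polydisc $|c_j|\le 2C$. Since $Z_1/Z_0\to0$,
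$$\frac{\partial\lambda}{\partial c_1}=\tilde\ell\,(1+o(1)),\qquad\frac{\partial\lambda}{\partial c_0}=o(\tilde\ell),\qquad|\tilde\ell|\asymp\frac{|\ell_n|}{|Z_1|}.\tag{11}$$
In particular, $c_1$ is constant up to $o(1)$ along a line of constant $\lambda$ in the chart.

*Step 3: extended states at each crossing below $\lambda_H$.* At such a crossing $|c_2|\le1+o(1)$. Let $\lambda$ run so that $c_1$ passes from $-40$ to $40$. For each $\lambda$, the segment $|c_0|\le100$ corresponds to an energy interval $I(\lambda)$.

At its two ends, (8) satisfies the cone criterion on the real line, with $\Theta=0$ at one end and $\Theta=\pi$ at the other. By Lemma 3, $A'$ is not UH everywhere in between. So $I(\lambda)$ contains spectrum, while its endpoints do not. The lowest spectral energy $E(\lambda)$ in $I(\lambda)$ is then continuous in $\lambda$.

For $c_1\approx\pm40$, consider the line $\operatorname{Im}\theta=2$. The term $c_1e^{-i\theta}$ has modulus above 290, and the rest of $T$ has modulus below 165. So $A'$ is UH there and $L_{A'}$ has slope 1, with $\Theta=0$ for one sign and $\Theta=\pi$ for the other.

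Suppose $L(E(\lambda),\lambda;\cdot)$ had a piece of slope 1 for every $\lambda$ on the path. The heights of slope 1 form an open interval on which $A'$ is UH, and each such height persists under small changes of $\lambda$. Lemma 3 would then make $\Theta$ constant, a contradiction.

At some $\lambda$, therefore, only the slopes 0 and 2 occur. Initial slope 2 would give $L(0)=\ln b<0$, which is impossible. So the initial slope is 0. Since $E(\lambda)$ is in the spectrum, $L(0)=0$, and this energy is extended.

Upper semicontinuity now gives $L(y_0)<y_0$ for some $y_0>0$ and all nearby $(E,\lambda)$. This forces initial slope 0, so all nearby spectral energies are extended. The spectrum moves continuously, so extended states occur on an interval of $\lambda$.

*Step 4: the next window.* Suppose that $|t|\le\varepsilon_1$ at the center $c_0=c_1=0$ of a crossing. Multiplying $A'$ by $-1$ and conjugating it by $\operatorname{diag}(1,-1)$, as needed, we arrange $c_2=1+O(\varepsilon_1)+o(1)$ and $\sigma=1$. By (8) and Cauchy's estimate, $A'=S(c)+o(1)$ together with its derivatives in $(c_0,c_1)$, and $c_2$ is asymptotically constant.

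By (3), the map $(c_0,c_1)\mapsto(d_0,d_1)$ has Jacobian close to $\begin{pmatrix}-1&2\\1&-4\end{pmatrix}$ near $(16,8)$. Hence $\nu'=d/h_{n+1}$ is a coordinate there, and (5) and (W1) hold with an absolute $C_0$. The sum $d_0+d_1$ in (3) does not involve $c_0$, so (11) gives (W2) with
$$|\ell_{n+1}|\asymp h_{n+1}|\ell_n|/|Z_1|.\tag{12}$$

To check (W3), let $\lambda\in\Lambda_{n+1}\subset\Lambda_n$ and $L(E,\lambda;0)=0$ with $E\ge 0$. By Steps 1 and 2, the point lies in the chart of this crossing, with $|c_0|\le C$ and $c_1$ close to 8. By Lemma 2, $c_0$ is close to 16 and $\nu'_j\ge-K_0$. On the line of constant $\lambda$, (3) and (11) give
$$|\nu_0'+\nu_1'|\le K+\tfrac1{10}\big(|\nu'_0|+K/2\big).$$
These bounds together imply $|\nu'_j|\le3K$.

*Step 5: the first window.* Put $k=\delta\sin^2(\pi\alpha/2)$ and take $k$ near 16, so that $\delta\asymp\alpha^{-2}$. For $b$ near 1 and $E-\delta$ bounded, (1) equals $S(c)+O(\alpha)$, with
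$$c_0=2(E-\delta)-2b,\qquad c_1=2\sqrt{bk},\qquad c_2=b .$$
Then (3) becomes
$$d_0+d_1=4-(\sqrt k-2\sqrt b)^2+O(\alpha),\qquad \partial d_0/\partial c_0=-1+O(\alpha).$$
So the depths are again coordinates. They vanish at $\ln b=2\ln(\sqrt k/2-1)+O(\alpha)$, and (5), (W1) and (W2) hold.

Isolated dimers have energies $\lambda\cos\pi\beta\cos x\pm(\delta^2+\lambda^2\sin^2\pi\beta\sin^2x)^{1/2}$, and the weak bonds have norm 1. The spectrum thus lies within 12 of $\pm\delta$. So $c_0$ is bounded wherever $L=0$, and (W3) follows from Lemma 2 as in Step 4.

For $\lambda\in\Lambda_0$, some spectral energies have $L>0$. Otherwise (W3) would confine the spectrum to two symmetric intervals of length $O(h)$. The Thouless formula $L=2\int\ln|E-E'|\,d\mathcal N(E')-\ln\delta$, with $\mathcal N$ the integrated density of states, would then give $L\le\ln h+O(1)<0$. Hence the intervals of Step 3 are intermediate.

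*Step 6: choice of $\delta$.* For (b), take $K$ larger than $N$ of the crossing sums. Let $\mathcal K_N$ be the set of $k$ with $-2\varepsilon_1<2\ln(\sqrt k/2-1)<-\varepsilon_1$. For small $\alpha$ the whole first window lies below $\lambda_H$. Steps 1–3 impose no condition on $\alpha_1$, so they prove (b).

For (a), we construct nested compact intervals $J_n$ of $\delta$, on which windows of level $n$ exist and depend continuously on $\delta$. We require that $Q_n\ln b$ at $\nu=0$ be at most $2\varepsilon_1$ in modulus on $J_n$. We also require that at the two endpoints it have opposite signs and modulus at least $\varepsilon_1/2$. Step 5 provides $J_0$.

Given $J_n$, take the three crossings with the smallest sums, order them by increasing $\lambda$, and choose the second or the third. At its center,
$$t=\alpha_n^{-1}\,Q_n\ln b\big|_{\nu=0}+O(K).$$
This is continuous in $\delta$ and, for large $M_0$, runs beyond both $\pm\varepsilon_1$. Let $J_{n+1}$ be a subinterval on which $|t|\le\varepsilon_1$ and whose endpoints give $t=\pm\varepsilon_1$. There $t=O(K)$ throughout the window, as assumed above. Step 4 supplies the next window, which depends continuously on $\delta$. At its center $Q_{n+1}\ln b=t+o(1)$, so the induction continues.

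Take $\delta\in\bigcap J_n$. The intervals $\Lambda_n$ are nested, $Q_n\ln b$ is bounded on them, and $Q_n\to\infty$. Hence they shrink to $\lambda_H$. At each level the first crossing lies below $\Lambda_{n+1}$, and so below $\lambda_H$. Step 3 gives an interval $\mathcal I_n$ at that crossing, and Step 2 gives a localized interval $\mathcal L_n\subset\Lambda_n$ below it. Thus $\mathcal L_n<\mathcal I_n<\Lambda_{n+1}$, as required.

Two different sequences of choices give different $\delta$, since $\lambda_H$ cannot lie in two disjoint intervals. There are therefore uncountably many such $\delta$.

Finally, $\operatorname{dist}(\mathcal I_n,\lambda_H)\asymp|\ell_n|$. For $\alpha=[0;M,M,\dots]$, Eq. (12) and the size of $Z_1$ give the ratio $\exp[-(F+O(\varepsilon)+o(1))M]$. We may let $\varepsilon\to0$ as $M\to\infty$, which completes the proof of the Theorem. ∎

In summary, uniform disorder in the dimerized chain can produce any finite number of reentrant transitions on whole intervals of dimerization. At frequencies with large partial quotients and suitable dimerization, it produces an infinite cascade of them, accumulating at $\lambda=2\sqrt{t_1t_2}$.

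[1] S. Roy, T. Mishra, B. Tanatar, and S. Basu, Phys. Rev. Lett. **126**, 106803 (2021).

[2] L. Gong, H. Lu, and W. Cheng, arXiv:2106.07818.

[3] A. Padhan, M. K. Giri, S. Mondal, and T. Mishra, Phys. Rev. B **105**, L220201 (2022).

[4] P.-J. Chang *et al.*, Phys. Rev. A **113**, 012206 (2026).

[5] T. Yildiz and B. Tanatar, arXiv:2611.18009.

[6] P.-J. Chang, Q. Lu, W. Yang, D. Ruan, and G.-L. Long, arXiv:2610.39961.

[7] V. Buslaev and A. Fedotov, arXiv:math-ph/0206020.

[8] M. Wilkinson, Proc. R. Soc. Lond. A **391**, 305 (1984); B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **34** (1988).

[9] M. Gonçalves, B. Amorim, E. V. Castro, and P. Ribeiro, arXiv:2206.13549.

[10] A. Fedotov and F. Klopp, arXiv:math-ph/0502039.

[11] A. Garg, arXiv:cond-mat/0003114.

[12] A. Avila, Acta Math. **215**, 1 (2015).

[13] C. A. Marx, Nonlinearity **27**, 3059 (2014).

[14] M. Herman, Comment. Math. Helv. **58**, 453 (1983).
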